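# The Computational Cost of Communicating Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

A sample from a target distribution can be communicated using little more than the target's KL divergence from a reference distribution, but general-purpose algorithms need exponential time to do so. Here we characterize the number of additional bits required when the sender may evaluate an autoregressive target only $T$ times. This number is governed by the entropy of the running log-likelihood ratio, quantized to precision $\log T$. First, we introduce *tube coding*, an exact scheme which attains this entropy up to a logarithmic factor, and up to a factor close to 1 if the sender can also forecast the ratio. Second, we prove a matching converse for all schemes, which holds for any family of targets whose symbols have been randomly relabelled. As consequences, we obtain the optimal trade-off between computation and coding cost in the worst case, and its exact leading constant for targets with memoryless statistics.

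## 1 Introduction

Suppose a sender runs a language model $q$. A receiver has only a reference model $p$, and is to obtain $n$ tokens distributed exactly according to $q$. Drawing these tokens takes $n$ evaluations of $q$. Communicating them takes about $D_{\rm KL}[q\,\|\,p]+O(\log n)$ bits if the parties share randomness (Harsha et al., 2007; Li & El Gamal, 2018), but then the known general algorithms examine exponentially many candidates. How many bits does a sender with limited computation need?

Theis & Yosri (2022) described this conflict between computation and coding cost in *reverse channel coding*, or channel simulation, and asked for a characterization of the distributions which can be simulated efficiently. We give one for targets accessed through their next-symbol probabilities.

More formally, let $\Sigma$ be a finite alphabet and $n\ge2$. Let $p$ be a distribution on $\Sigma^n$ with $p(z\mid v)\ge2^{-c}$ for all symbols $z$ and prefixes $v$. The integer $c\ge1$ is fixed, implicit constants may depend on it, and logarithms have base 2. The target $q$ is random. We call its law a *family* and assume that both parties know it. A *query* at a prefix $v$ returns $q(\cdot\mid v)$.

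The sender makes queries, uses private randomness and shared randomness $U$ independent of $q$, and transmits a prefix-free message. The receiver computes $Z\in\Sigma^n$ from the message and $U$. A scheme is *exact* if $Z\sim q$ given $q$. Its *redundancy* is the expected message length minus $\mathbb E[D_{\rm KL}[q\,\|\,p]]$. We write $r^*(T)$ for the infimum of the redundancies of exact schemes making at most $T$ queries on average.

Our main object is the *information path*,
$$\iota_t=\log\frac{q(Z_{\le t})}{p(Z_{\le t})},\qquad 0\le t\le n,\qquad Z\sim q.$$
Its *path entropy* $\mathcal H(w)$ is the infimum of the entropy of the cell containing $(\iota_1,\dots,\iota_n)$, taken over countable measurable partitions of $\mathbb R^n$ into cells of $\ell_\infty$-diameter at most $w$. This is the $\varepsilon$-entropy of Posner et al. (1967). Our main result, Corollary 3.4, gives a precise form of the relation
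$$r^*(T)\approx\mathcal H(\log T).$$
The endpoint of the path determines the cost with unlimited computation, and its shape determines the additional cost of limited computation. The table lists some consequences. The constants $\kappa$ and $V$ and the ranges of $T$ are given in Section 4.

| Targets | Redundancy with $T$ queries |
|---|---|
| Arbitrary, previous guarantee | $O(n\log\log T/\log T)$ |
| Worst case | $\Theta(n/\log T)$ |
| Memoryless statistics, nonsingular | $(\kappa+o(1))\,nV/\log^2(T/n)$ |
| Memoryless statistics, singular | $O(\log n)$ with $T=O(n^5)$ |

The proofs are in the appendix.

## 2 Related work

Without computational constraints, the cost of channel simulation is known up to an additive constant (Flamich et al., 2026; Li, 2026). For memoryless channels the redundancy is about $\frac12\log n$, except for *singular* channels, where it is smaller (Sriramu & Wagner, 2024; Flamich & Hill, 2026). The general schemes behind these results search through exponentially many complete sequences.

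Faster schemes split the sequence into chunks (Havasi et al., 2019), use an approximate beam search (Flamich et al., 2020), or exploit structure. In particular, polar and other linear codes efficiently simulate various product channels (Sriramu et al., 2024; Zhao & Li, 2025; Ozyilkan et al., 2026; Rowan et al., 2026). These methods use independence across coordinates and do not apply to general autoregressive targets.

The hardness results of Agustsson & Theis (2020) and Flamich & Wells (2024) rest on targets which are already hard to sample. Goc & Flamich (2024) bound the running time of a class of rejection samplers. Our targets are easy to sample, and our converse allows arbitrary codebooks.

Several of our tools are borrowed. Tree codes for lossy compression go back to Jelinek (1969), and Merhav (2008) relates them to directed polymers. Corrections of order $1/\log^2M$ are known for the speed of branching random walks with $M$ surviving particles (Brunet & Derrida, 1997; Bérard & Gouéré, 2010). Those results concern finding a good path and impose no distribution on it. We plant a path in a random tree as in Lyons et al. (1995) and Andrieu et al. (2010), and we condition on a rounded likelihood ratio as in Sriramu & Wagner (2024). Section 3.3 uses the halving algorithm (see Littlestone, 1988). One step of the converse adapts an argument of Addario-Berry & Maillard (2020), who showed that steep paths in a random tree are hard to find.

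## 3 Algorithms

We begin with the existing general-purpose approach. The remaining subsections are new.

### 3.1 Chunking

The Poisson functional representation communicates a chunk of $L$ symbols with redundancy $O(\log L)$ using $2^{O(L)}$ queries (Li & El Gamal, 2018; Theis & Yosri, 2022). For $T\ge n^2$ we can afford chunks of length $\Theta(\log T)$, which gives redundancy $O(n\log\log T/\log T)$. Here the budget limits the *amount* of information in a chunk. We show next that it only needs to limit the *uncertainty* about when this information arrives.

### 3.2 Tube coding

A *tube* of width $w$ is specified by a real function $g$ on prefixes, with $g(\emptyset)=0$. The path of $z$ is inside the tube at time $t$ if
$$g(z_{\le t})-w\le\iota_t\le g(z_{\le t}).$$

A *labelling* of width $w$ and size $J$ has two parts. The first is a public list of binary strings $s$ of length at most $J$, each with a duration $\tau_s\ge1$ and a tube $g_s$ of width $w$. The second is a rule assigning at most one label $s(z)$ to each sequence $z$, subject to two conditions:

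- The sender can decide whether $s(z)=s$ from $z_{\le\tau_s}$ and the queries along it.
- If $s(z)=s$, then the path of $z$ is inside the tube $g_s$ at all times $t<\tau_s$.

For $Z\sim q$ let $\tau=\tau_{s(Z)}$. If $Z$ has no label, let $\tau$ be its full length and set $|s(Z)|=0$.

Given $s$ and an integer $\ell\ge0$, we arrange candidates in a random tree of depth $\tau_s$. Along a sequence $z$, define
$$b_0=0,\qquad b_{t+1}=\min\big\{\ell,\ \max\{b_t,\lceil g_s(z_{\le t})+c\rceil\}\big\}.$$
A node carrying $z_{\le t}$ has $2^{b_{t+1}-b_t}$ children. Each child extends it by an independent draw from $p(\cdot\mid z_{\le t})$. A leaf has weight $2^{\iota_{\tau_s}-\ell}$ if its label is $s$ and $\lceil\max\{\iota_{\tau_s},0\}\rceil=\ell$, and weight zero otherwise. Let $W$ be the total weight. To *plant* $z$ means to force the symbols along one branch to be $z$ and to draw the rest as usual.

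The tree branches fast enough to contain suitable candidates, but its branching runs only about $w$ bits ahead of their information. All leaves of positive weight can therefore be found by a pruned search. To make the output exact, we use a pilot sample.

**Algorithm 1: Tube coding**, with $C=n(n+1)$

1. Draw a pilot $Z'\sim q$ one symbol at a time by rejection sampling from shared candidates. A candidate $z\sim p(\cdot\mid v)$ is accepted with probability $2^{-c}q(z\mid v)/p(z\mid v)$.
2. If $Z'$ has a label $s$, compute its $\ell=\lceil\max\{\iota_\tau,0\}\rceil$ and privately plant $Z'_{\le\tau}$ in a tree for $(s,\ell)$.
3. If there is no label or this tree has $W>C$, send a flag, $\tau$ and the candidate indices from step 1, and stop.
4. Otherwise, send the opposite flag, $j=|s|$ and $\ell$. For $k=1,2,\dots$, use shared randomness to draw a uniform string $s_k\in\{0,1\}^j$ and a tree for $(s_k,\ell)$. Accept with probability $(W/C)\mathbf 1[W\le C]$. Unlisted strings are rejected.
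5. In the first accepted tree, choose a leaf in proportion to its weight. Send $k$ and the leaf's $\ell$-bit address.

**Theorem 3.1.** *For any target of length at most $n$ and any labelling of width $w\ge0$ and size $J\le n$, tube coding communicates an exact sample of $Z_{\le\tau}$. It makes $O(n^52^{w+J})$ queries on average, and its expected message length is at most*
$$\mathbb E[\iota_\tau]+\mathbb E|s(Z)|+O(\log n)+O(n)\,\mathbb P(Z\text{ has no label}).$$

The KL divergence does not appear in the exponent of the query bound. The receiver generates only one branch of one tree.

### 3.3 Learning the tube

The cell containing the information path is only determined once the whole sample has been chosen, and there may be too many cells to try. We therefore let both parties predict the path by the weighted median of the cells still considered possible. They run tube coding until the prediction fails. Each failure rules out at least half of the remaining probability.

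The sender can do better if a query at $v$ also returns a *forecast*, namely the distribution of the information path given $q$ and the prefix $v$.

**Theorem 3.2.** *For every family and all $w,\eta\ge1$:*

*(a) There is an exact scheme with $O(n^72^w)$ expected queries and redundancy*
$$O\big((\mathcal H(w)+1)\log n\big).$$

*(b) With forecasts, there is an exact scheme with $O(n^92^{w+\eta})$ expected queries and redundancy at most*
$$\mathcal H(w)+O\big((\mathcal H(w)/\eta+1)\log n\big).$$

### 3.4 A converse

Some families can be learned completely from a few queries, so a converse needs to rule out such shortcuts. We do this by renaming symbols.

Let $p$ be uniform and let $q^\circ$ be drawn from any family. For each prefix $v$, draw an independent uniform permutation $\xi_v$ of $\Sigma$. Define $\phi(\emptyset)=\emptyset$, $\phi(vz)=\phi(v)\xi_v(z)$ and
$$q(z\mid v)=q^\circ\big(\xi_v(z)\mid\phi(v)\big).$$
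We call the law of $q$ a *relabelled family*. Relabelling preserves the law of the information path, and hence the KL divergence and $\mathcal H$. Note that a reference whose conditional probabilities are multiples of $1/m$ can be made uniform by splitting symbols, which also preserves the path.

**Theorem 3.3.** *Suppose an exact scheme for a relabelled family has redundancy $r$ and makes at most $T\ge1$ queries on average, with or without forecasts. Let $a=\log(2n^3T)$. Then for all $\eta\ge1$,*
$$\mathcal H(a+\eta)\le r+\frac{r+a+1}{\eta}\log(n+1)+O(\log n).$$

The idea is that every codebook implicitly spends some number of bits on each prefix of $Z$. With $T$ queries, the sender cannot find a stretch on which the information gained exceeds the bits spent by much more than $\log T$. A scheme which wastes few bits must therefore spend them when the information arrives. This reveals the information path to the receiver, and the redundancy has to pay for what is revealed.

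### 3.5 A characterization

Combining the two theorems gives our main result.

**Corollary 3.4.** *There is a constant $K$ such that every relabelled family satisfies, for $T\ge n^K$,*
$$\tfrac12\mathcal H(3\log T)-O(\log n)\ \le\ r^*(T)\ \le\ O\big((\mathcal H(\tfrac12\log T)+1)\log n\big).$$
*With forecasts, for $0<\varepsilon\le\frac12$ and $T\ge n^{K/\varepsilon^2}$,*
$$(1-\varepsilon)\,\mathcal H\big((1+\varepsilon)\log T\big)-O(\varepsilon^{-1}\log n)\ \le\ r^*(T)\ \le\ (1+\varepsilon)\,\mathcal H\big((1-\varepsilon)\log T\big)+O(\log n).$$
*The upper bounds hold for all families.*

In particular, a sequence of relabelled families can be simulated with polynomially many queries and polylogarithmic redundancy **if and only if** its path entropy is polylogarithmic at some width $O(\log n)$. The same equivalence holds with "at most $n^{\alpha+o(1)}$" in place of "polylogarithmic", for any $\alpha\ge0$.

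## 4 Examples

### 4.1 Memoryless statistics

Fix a pair $(X,Z)$ on finite alphabets, on which constants in this subsection may depend. Let $p$ be the $n$-fold product of the law of $Z$, and define
$$i(x,z)=\log\frac{P_{Z\mid X}(z\mid x)}{P_Z(z)},\qquad V=\mathbb E\big[\operatorname{Var}[i(X,Z)\mid Z]\big].$$
The channel is singular when $V=0$.

In the *keyed family*, every prefix $v$ has its own independent input $X_v\sim P_X$, and $q(\cdot\mid v)=P_{Z\mid X}(\cdot\mid X_v)$. Along a sample, inputs and outputs are i.i.d., as for the ordinary memoryless channel. However, changing one symbol changes all later inputs.

Let $\kappa$ be the constant for which quantizing a Brownian motion on $[0,1]$ into cells of sup-norm diameter $\varepsilon$ takes $(\kappa+o(1))/\varepsilon^2$ bits. It exists and lies in $[\frac{\pi^2}2\log e,\ 4\pi^2\log e]$ (Dereich & Scheutzow, 2006).

**Theorem 4.1.** *The keyed family satisfies the following.*

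*(a) If $V=0$, redundancy $O(\log n)$ is attainable with $O(n^5)$ queries.*

*(b) If $V>0$, $M\to\infty$ and $n/(\log^2M\cdot\log\log M)\to\infty$, then*
$$r^*(nM)=(\kappa+o(1))\,\frac{nV}{\log^2M}.$$

*(c) If $V>0$, redundancy $O(\log n)$ is attainable with $2^{O(\sqrt{n/\log n})}$ queries, but not with $2^{o(\sqrt{n/\log n})}$.*

*The same schemes attain these upper bounds for the ordinary memoryless channel.*

Thus coming within $\varepsilon$ bits per symbol of the mutual information takes $2^{(1+o(1))\sqrt{\kappa V/\varepsilon}}$ queries per symbol. The guarantee for chunking is $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.

The scheme in (a) uses a single explicit tube and runs in expected polynomial time, given random access to the shared randomness. To our knowledge, it is the first such scheme with logarithmic redundancy for all singular discrete channels.

### 4.2 Arbitrary targets

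**Corollary 4.2.** *Let $n$ be large and $n^K\le T\le2^{\sqrt n}$. A single exact scheme has redundancy $O(n/\log T)$ and makes at most $T$ expected queries for every target. For the uniform binary reference, some family has $r^*(T)=\Omega(n/\log T)$.*

### 4.3 Targets given as programs

One might hope to escape these bounds by reading the program which computes $q$. A cryptographic assumption limits what this can achieve.

An efficiently samplable and computable keyed hash function $h$ is *correlation intractable* (Canetti et al., 2004) if the following holds for every relation in which each input is related to a negligible fraction of outputs. Given a random key, no polynomial-size circuit finds an $x$ related to $h(x)$ with non-negligible probability. Canetti et al. (2018) construct such functions from strong assumptions on encryption schemes.

**Theorem 4.3.** *Let $0<\delta<1$, and assume there is a correlation intractable hash function from $n$ bits to $\lfloor n^\delta\rfloor$ bits. Then there is a family on $\{0,1\}^n$ with uniform marginal $p$, whose conditionals are computed by efficiently samplable circuits, with the following property. Every exact scheme has redundancy $\Omega(n^{1-\delta})$ if both parties run in expected polynomial time and read $U$ from a sequential tape, even if the sender is given the circuit.*

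## 5 Discussion

We showed that the price of limited computation in reverse channel coding is governed by the entropy of the information path at precision $\log T$. Large amounts of information can be communicated efficiently when they arrive at a predictable pace. When they do not, an autoregressive target can be easy to sample and still expensive to communicate.

The characterization counts queries, and the medians in Theorem 3.2 need not be easy to compute for an arbitrary family. We do not know whether the logarithmic factor is needed in the absence of forecasts. Our lower bounds also do not apply to product channels, where coding methods use more than the probabilities of prefixes. An analogue of the path entropy for richer forms of access, such as arbitrary conditional marginals, would extend the characterization to those methods.

## A Preliminaries

We always have $\iota_{t+1}\le\iota_t+c$. Under $Z\sim q$, the process $2^{-\iota_t}$ is a nonnegative supermartingale, so Ville's inequality gives
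$$\mathbb P\Big(\min_{t\ge t_0}(\iota_t-\iota_{t_0})\le-y\Big)\le2^{-y}.\tag{1}$$
Hence $\Lambda=\max_{t\ge0}(-\iota_t)$ has mean at most $\log e$. Rounding each coordinate of the path shows that $\mathcal H(w)=O(n\log n)$ for $w\ge1$.

We use three published results.

**Strong functional representation lemma** (SFRL; Li & El Gamal, 2018). If $I=I[A;B]<\infty$, then $B$ can be realized as a function of $A$ and a variable $R$ independent of $A$, with $H[B\mid R]\le I+\log(I+1)+4$.

**Quantization of Brownian motion** (Dereich & Scheutzow, 2006, Theorem 1.1). The least entropy of a quantizer of standard Brownian motion on $[0,1]$, with càdlàg reconstructions and sup-norm error at most $\varepsilon/2$, is $(\kappa+o(1))/\varepsilon^2$ bits as $\varepsilon\to0$. This holds whether the error is bounded almost surely or in mean. Our $\kappa$ is $4\log e$ times the square of their constant.

**Strong approximation** (Komlós et al., 1976). A walk with i.i.d. bounded centred steps can be coupled with a Brownian motion of the same variance so that their largest difference over $L$ steps has mean $O(\log L)$.

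## B Proof of Theorem 3.1

Fix $q$. Let $A_{s,\ell}$ be the set of sequences of length $\tau=\tau_s$ which have label $s$ and $\lceil\max\{\iota_\tau,0\}\rceil=\ell$. Along any $z\in A_{s,\ell}$ we have $g_s(z_{\le t})+c\ge\iota_{t+1}$ for $t<\tau$. It follows that $b_\tau=\ell$, and that
$$b_{t+1}>b_t\quad\Longrightarrow\quad\iota_t\le b_t\ \text{ and }\ b_{t+1}\le\iota_t+w+c+1.\tag{2}$$
Indeed, $b_{t+1}>b_t$ implies $b_t<\ell$, so $b_t\ge g_s(z_{\le t-1})+c\ge\iota_t$ for $t\ge1$, while $b_0=\iota_0=0$. It also implies $b_{t+1}\le\lceil g_s(z_{\le t})+c\rceil$, and we have $g_s(z_{\le t})\le\iota_t+w$.

**Exactness.** For $z\in A_{s,\ell}$, let $\beta(z)$ be the probability that $W\le C$ when $z$ is planted. In an ordinary tree there are $2^\ell$ addresses at which $z$ may appear. It appears at each with probability $p(z)$, and conditioning on this gives a planted tree. Therefore
$$\mathbb E\big[(\text{weight of the leaves carrying }z)\,\mathbf 1[W\le C]\big]=2^\ell p(z)\,2^{\iota_\tau-\ell}\beta(z)=q(z)\beta(z).$$

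Step 4 is reached with parameters $(j,\ell)$ with probability
$$P_{j,\ell}=\sum_{|s|=j}\ \sum_{z\in A_{s,\ell}}q(z)\beta(z).$$
A single trial then outputs such a $z$ with probability $2^{-j}q(z)\beta(z)/C$, and accepts with probability $2^{-j}P_{j,\ell}/C$. So step 5 outputs $z$ with total probability $q(z)\beta(z)$. Step 3 outputs it with probability $q(z)(1-\beta(z))$, and outputs each unlabelled $z$ with probability $q(z)$. The scheme is thus exact.

**Cost of step 3.** The planted leaf has weight at most 1. The planted node at depth $t$ has fewer than $2^{b_{t+1}-b_t}$ other children, and has none unless $b_{t+1}>b_t$. The expected weight below each of them is
$$\sum_{y\in A_{s,\ell}}2^{\ell-b_{t+1}}\,p(y\mid z_{\le t})\,\frac{q(y)}{p(y)}2^{-\ell}\le2^{\iota_t-b_{t+1}}.$$
By (2), each depth contributes at most 1, so $\mathbb E[W]\le n+1$. Markov's inequality gives $1-\beta(z)\le1/n$.

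The indices in step 1 are geometric with mean $2^c$ and independent of $Z'$. Sending them in unary, step 3 contributes $O(n)\,(1/n+\mathbb P(\text{no label}))$ bits.

**Cost of steps 4 and 5.** The pair $(j,\ell)$ has $O(n^2)$ possible values and costs $O(\log n)$ bits. We send $k-1$ by its lowest $j$ bits and an Elias gamma code for the rest. Given $(j,\ell)$, Jensen's inequality bounds the expected cost by $j+O(\log(C/P_{j,\ell}))$. Averaging with weights $P_{j,\ell}$ gives at most $\mathbb E|s(Z)|+O(\log n)$. The address costs $\ell\le\iota_\tau+\Lambda+1$ bits, evaluated at the pilot. This bound is nonnegative and has mean $\mathbb E[\iota_\tau]+O(1)$.

**Queries.** We search a tree from its root and discard a node at depth $t$ if
$$b_{t+1}>\max\{b_t,\ \iota_t+w+c+1\}.$$
By (2), no leaf of positive weight is lost.

Consider a node at depth $t$ with $\iota_t\le b_t$. A visited descendant at depth $t'$ either has $b_{t'}=b_t$, or has $b_{t'}\le\iota_{t''}+w+c+1$, where $t''\in[t,t')$ is its last branching time. Since $2^{\iota}$ is a martingale under $p$, the expected number of these descendants is
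$$\mathbb E_p\big[2^{b_{t'}-b_t}\mathbf 1[\text{visited}]\ \big|\ z_{\le t}\big]\le1+n\,2^{w+c+1}\,2^{\iota_t-b_t}=O(n2^w).$$

Applied to the root, this bounds the cost of a trial by $O(n^22^w)$. Applied to the branching nodes of the planted path, it bounds the cost of step 2 by $O(n^32^w)$. The expected number of trials is
$$\sum_{j,\ell:\,P_{j,\ell}>0}P_{j,\ell}\,\frac{2^jC}{P_{j,\ell}}=O(n^32^J).$$
Wald's identity, applied given $(j,\ell)$, completes the proof. ∎

## C Proof of Theorem 3.2

Fix a partition with entropy at most $\mathcal H(w)+1$. Let $\Gamma$ be the cell containing the path and let $\pi$ be its law. Each cell $i$ is contained in a box $\prod_t[g^i_t-w,\,g^i_t]$.

Both schemes send $Z$ in segments which end at stopping times. Each segment is sent by applying Theorem 3.1, with new randomness, to the target conditioned on the symbols sent so far. Its label is its end time, so $J=\lceil\log n\rceil$. The chain rule shows that the result is exact and that the leading terms of the costs add up to the KL divergence.

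Before a segment starting at time $t_0$, the sender also transmits $y=\lfloor\iota_{t_0}\rfloor$. An Elias code needs $O(\log(2+cn+\Lambda))=O(\log n+\Lambda/n)$ bits for this. If $N\le n$ is the number of segments, the total overhead is therefore $O(\mathbb E[N]\log n)$.

**(a)** Both parties keep a set $\mathcal V$ of cells, initially all cells of positive probability. Let $m_t$ be a $\pi$-weighted median of $\{g_t^i:i\in\mathcal V\}$. The next segment ends at the first $t>t_0$ with $\iota_t\notin[m_t-w,m_t]$, or at $n$. Before then,
$$\iota_t-\iota_{t_0}\in[m_t-y-w-1,\ m_t-y],$$
which is a tube of width $w+1$ known to the receiver.

After an exit, the sender reports its side. If $\iota_t>m_t$, the parties keep only the cells with $g^i_t>m_t$. If $\iota_t<m_t-w$, they keep only those with $g^i_t<m_t$. In both cases $\Gamma$ is kept and $\pi(\mathcal V)$ is at least halved. Hence $N\le1-\log\pi(\Gamma)$ and $\mathbb E[N]\le\mathcal H(w)+2$. Each segment takes $O(n^62^w)$ queries.

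**(b)** The forecast at the root gives the law of $\Gamma$ given $q$. By the SFRL, the sender can communicate a sample of $\Gamma$ from this law with $I[q;\Gamma]+O(\log n)$ bits.

It remains to simulate $q'=q(\cdot\mid\Gamma)$. Let $h(v)$ be the probability of the chosen cell given $q$ and the prefix $v$, and let $h_t=h(Z_{\le t})$. Then
$$q'(z\mid v)=q(z\mid v)\,h(vz)/h(v)$$
can be evaluated with $O(1)$ queries. The information path of $q'$ is $\iota'_t=\iota_t+\log(h_t/h_0)$. Since $h_n=1$,
$$I[q;\Gamma]+\mathbb E[\iota'_n]=I[q;\Gamma]+\mathbb E[\iota_n]+H[\Gamma\mid q]=\mathbb E[\iota_n]+H[\Gamma].$$

We end a segment when $\log(h_t/h_{t_0})$ leaves $[-2\log n,\eta]$, or at $n$. Before then,
$$\iota'_t-\iota'_{t_0}\in[g^\Gamma_t-y-w-1-2\log n,\ g_t^\Gamma-y+\eta],$$
so each segment takes $O(n^82^{w+\eta})$ queries.

Under $q'$, the process $1/h_t$ is a nonnegative supermartingale. The probability that any segment exits downwards is therefore at most $n\cdot n^{-2}$. If none does, then $h_t\le1$ implies $N\le1+\eta^{-1}\log(1/h_0)$. Hence $\mathbb E[N]\le2+H[\Gamma]/\eta$. ∎

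## D Proofs of Theorem 3.3 and Corollary 3.4

Consider an exact scheme with redundancy $r$. Let $\mu$ be the law of $Z$ given $U$, averaged over the target, and define
$$\gamma_t=-\log\mu(Z_{\le t}),\qquad D_t=\iota_t-\gamma_t.$$
Note that $\gamma$ is a function of $(U,Z)$. The first lemma is a standard calculation (cf. Li & El Gamal, 2018).

**Lemma D.1.** *If $\mathbb E[q]=p$, then $\mathbb E[-D_n]\le r$ and $I[q;U\mid Z]\le r$.*

*Proof.* Given $U$, the message determines $Z$. So $\mathbb E[\gamma_n]=H[Z\mid U]\le\mathbb E[\iota_n]+r$. Since $I[q;Z]=\mathbb E[\iota_n]$ and $U$ is independent of $q$,
$$I[q;U\mid Z]=I[q;Z\mid U]-I[q;Z]\le H[Z\mid U]-\mathbb E[\iota_n]\le r.\qquad∎$$

Write $u\preceq v$ if $u$ is a prefix of $v$. We call a family *fresh* if it is generated by independent variables $\Theta$ and $(\xi_v)_{|v|<n}$ with two properties:

- The answer at $v$ is a function of $\Theta$ and a fixed subset of the variables $\xi_u$ with $u\preceq v$, which includes $\xi_v$. We say that the query *reads* these variables.
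- $\mathbb E[q(z\mid v)\mid\Theta,(\xi_u)_{u\prec v}]=p(z\mid v)$ for all $v$ and $z$.

Fresh families satisfy $\mathbb E[q]=p$. Relabelled families are fresh with $\Theta=q^\circ$. This remains true with forecasts, because a forecast depends only on $q^\circ$ and $\phi(v)$.

Since the sender can compute $Z$, we let it finish by querying all proper prefixes of $Z$. Fix a window $[t_0,t_1]$ of length $L=t_1-t_0\ge2$. For $t_0\le|u|<t_1$, let
$$\Xi_u=\{\xi_v:u\preceq v,\ |v|<t_1\}.$$
We call $u$ *opened* if some query reads a variable in $\Xi_u$.

**Lemma D.2.** *For a fresh family, let $N\ge1$ bound the expected number of opened prefixes in the window. Let $a=\log(L^2N)$ and $\eta\ge1$. Then there is a discrete variable $Y$ which determines intervals of length $a+\eta$ containing $D_t-D_{t_0}$ for all $t$ in the window, and*
$$H[Y]\le\frac{\mathbb E[D_{t_0}-D_{t_1}]+a+1}{\eta}\log(L+1)+O(\log L).$$
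*The numerator is nonnegative.*

*Proof.* We first bound the largest climb,
$$\Delta=\max_{t_0\le t\le t'\le t_1}(D_{t'}-D_t).$$
For each $u$ define
$$G(u)=\sum_{v\succ u,\ |v|\le t_1}\mu(v\mid u)\frac{q(v\mid u)}{p(v\mid u)},$$
with $G(u)=0$ if $\mu(u)=0$. Let $\mathcal F_u$ be generated by $\Theta$, $U$, the private randomness and all $\xi_v$ outside $\Xi_u$. Averaging the factors of $q(v\mid u)$ from last to first gives $\mathbb E[q(v\mid u)\mid\mathcal F_u]=p(v\mid u)$. Hence $\mathbb E[G(u)\mid\mathcal F_u]\le L$.

Until the sender first reads a variable in $\Xi_u$, everything it sees is $\mathcal F_u$-measurable. The event that $u$ is opened thus belongs to $\mathcal F_u$. If $\Delta>a+y$ with $y\ge0$, then some prefix $u$ of $Z$, which is opened, has $G(u)>2^{a+y}$. Markov's inequality gives
$$\mathbb P(\Delta>a+y)\le\sum_u\mathbb P(u\text{ opened})\,L\,2^{-a-y}\le2^{-y}/L.\tag{3}$$
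In particular, $\mathbb E[\Delta]\le a+1$.

Now let $m_t=\min_{t_0\le t'\le t}(D_{t'}-D_{t_0})$, so that $0\le D_t-D_{t_0}-m_t\le\Delta$. Let $Y$ consist of the integers
$$k_t=\lfloor-m_t/\eta\rfloor,\qquad e_t=\big\lceil\max\{D_t-D_{t_0}-m_t-a,\,0\}\big\rceil.$$
Then $D_t-D_{t_0}+\eta k_t-e_t\in[-\eta,a]$, which gives the intervals.

The sequence $k$ starts at zero and is nondecreasing. Listing its jump times with multiplicity, followed by an end marker, shows that
$$H[k]\le(\mathbb E[k_{t_1}]+1)\log(L+1).$$
Moreover, $0\le\eta k_{t_1}\le\Delta+D_{t_0}-D_{t_1}$. Finally, (3) gives $\mathbb E[e_t]\le2/L$. The geometric distribution maximizes entropy for a given mean, so $\sum_tH[e_t]=O(\log L)$. ∎

*Proof of Theorem 3.3.* Take the window $[0,n]$. Each query opens at most $n$ prefixes, and the final queries along $Z$ open at most $n$ more. We can thus take $N=2nT$ in Lemma D.2. Since $\iota=D+\gamma$, the triple $(U,Z,Y)$ determines a box $G$ of side $a+\eta$ containing $\iota$.

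For all $y,z\in\Sigma^n$,
$$\mathbb P(\phi(Z)=y,\ Z=z\mid q^\circ)=q^\circ(y)\,|\Sigma|^{-n}.$$
As $\iota$ is a function of $(q^\circ,\phi(Z))$, it is independent of $Z$. It is also a function of $(q,Z)$. The two lemmas therefore give
$$I[\iota;G]\le I[q;U\mid Z]+H[Y]\le r+\frac{r+a+1}\eta\log(n+1)+O(\log n).$$

Apply the SFRL to $(\iota,G)$. Fix a value of $R$ for which $\iota\in G$ almost surely and the entropy of $G$ is at most its average. This defines a partition, so
$$\mathcal H(a+\eta)\le I[\iota;G]+\log(I[\iota;G]+1)+4.$$
Either $I[\iota;G]\ge\mathcal H(a+\eta)$, or $I[\iota;G]=O(n\log n)$ and the logarithm is $O(\log n)$. The claim follows in both cases. ∎

*Proof of Corollary 3.4.* For the first pair of bounds, use Theorem 3.2(a) with $w=\frac12\log T$ and Theorem 3.3 with $\eta=a$. Here $\log(n+1)\le a\le\frac32\log T$ when $K\ge8$.

For the second pair, take $\eta=\frac\varepsilon2\log T$ in both theorems and $w=(1-\varepsilon)\log T$. Then $\eta\ge K(\log n)/(2\varepsilon)$. For large $K$, the polynomial factors are at most $T^{\varepsilon/2}$ and the factors $O(\log n)/\eta$ are at most $\varepsilon$. Also $(a+1)/\eta=O(1/\varepsilon)$. ∎

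## E Proof of Theorem 4.1

Let $\bar\imath(z)=\mathbb E[i(X,Z)\mid Z=z]$ and write
$$\iota_t=\sum_{t'\le t}\bar\imath(Z_{t'})+S_t.$$
The first term is a known function of the prefix, so it can be included in any tube. The second is a walk with i.i.d. bounded centred steps of variance $V$.

If $V=0$, then $S=0$, and Theorem 3.1 with $w=J=0$ proves (a). From now on let $V>0$.

**A coupling.** We claim that $(S_t,Z_t)_{t\le L}$ can be coupled with a Brownian motion $B$ of variance $V$ per unit time, independent of $Z$, such that
$$\mathbb E\sup_{t\le L}|S_{\lfloor t\rfloor}-B_t|=O(L^{1/3}).\tag{4}$$

Let $N_z(t)$ count the occurrences of $z$ in $Z_{\le t}$. We can write $S_t=\sum_zS^z_{N_z(t)}$, where the centred walks $S^z$ are independent of each other and of $Z$. Couple each $S^z$ with a Brownian motion $B^z$ by strong approximation, and put $B_t=\sum_zB^z_{P_Z(z)t}$.

By Hoeffding's inequality, $|N_z(\lfloor t\rfloor)-P_Z(z)t|\le L^{0.6}$ for all $t\le L$, except with superpolynomially small probability. The largest Brownian increment over such time differences has mean $O(L^{0.3}\sqrt{\log L})$. This proves (4).

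**Upper bound for one block.** Let $w\to\infty$, $L/w^2\to\infty$ and $L\le w^2\log^2w$. The error in (4) is then $O(w^{0.7})$. Put $\delta=w^{0.8}$. We use two kinds of labels, distinguished by their first bit, all with duration $L$.

For the first kind, quantize $B$ with error at most $w/2$ almost surely. By Brownian scaling, entropy $(\kappa+o(1))VL/w^2$ suffices. Give the $k$th most likely cell a string of length $\lfloor\log k\rfloor$, so that the expected length is at most the entropy. Its tube has width $w+2\delta$ and is centred on the reconstruction. Keep only strings of length at most $\delta$. By (4) and Markov's inequality, the string of $B$ is kept and its tube contains $S$, except with probability $O(w^{-0.1})$.

The second kind records $\lfloor S_t\rfloor$ at all multiples of $\lfloor w^2/\log^2w\rfloor$, using $O(\log^5w)$ bits. Its tube is centred on the last recorded value. By the maximal form of Hoeffding's inequality, this tube contains $S$ except with probability $2^{-\Omega(\log^2w)}=o(1/L)$.

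Label each sequence with the shortest string whose tube contains its path, breaking ties lexicographically. The expected length is at most $(\kappa+o(1))VL/w^2$. Theorem 3.1 now gives a scheme with $2^{w+o(w)}$ queries and redundancy at most
$$(\kappa+o(1))VL/w^2+O(\log w).\tag{5}$$
This argument uses only the joint law of $(Z,\iota)$, so it also covers the ordinary memoryless channel.

**Upper bound in (b).** Let
$$w=\log M,\qquad\lambda=\min\Big\{\sqrt{\log w},\ \frac n{2w^2\log w}\Big\},\qquad L_0=\lceil\lambda w^2\log w\rceil.$$
By assumption $\lambda\to\infty$. Split the sequence into $k=\lfloor n/L_0\rfloor$ blocks with lengths $L_j\in[L_0,2L_0]$. Note that
$$n/w^2\ge k\lambda\log w.\tag{6}$$
Apply (5) to each block, with a width parameter $(1-o(1))w$ small enough to meet the query budget. By (6), the terms $O(\log w)$ are negligible, and the upper bound follows.

**Lower bound in (b).** The keyed family is fresh with $\xi_v=X_v$, and a query at $v$ reads only $\xi_v$. Use the same blocks as windows. Let $T_j$ be the expected number of queries at depths in block $j$, including the final queries along $Z$. Then $\sum_jT_j\le n(M+1)$.

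Apply Lemma D.2 to block $j$ with $N=L_jT_j$ and $\eta=w/\sqrt\lambda$. This gives a variable $Y_j$ with parameter $a_j=\log(L_j^3T_j)$. By Jensen's inequality, $\sum_ja_j\le k(w+O(\log w))$. By Markov's inequality, all but $k/w$ blocks have $a_j\le w+O(\log w)$. We call these blocks *good*.

Let $Y=(Y_j)_j$. The increments of $D$ telescope, so Lemma D.1 and (6) give
$$H[Y]\le\frac{r+O(kw)}\eta\,O(\log w)+O(k\log w)=o(r)+o(n/w^2).$$
Let $S^{(j)}$ be the walk restarted at the beginning of block $j$. These walks are functions of $(q,Z)$ and are independent given $Z$. Hence
$$\sum_jI[S^{(j)};U,Y\mid Z]\le I[q;U\mid Z]+H[Y]\le(1+o(1))r+o(n/w^2).\tag{7}$$

Fix a good block. The triple $(U,Y,Z)$ determines a box of side $w+o(w)$ containing $S^{(j)}$. Let $\hat B$ be its centre, viewed as a step function. Generate $B$ from $S^{(j)}$ and the symbols of the block according to the coupling (4), using new randomness. Then
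$$\mathbb E\|B-\hat B\|_\infty\le w/2+o(w).$$
Since $B$ is independent of $Z$,
$$I[B;\hat B]\le I[B;U,Y\mid Z]\le I[S^{(j)};U,Y\mid Z].$$

By the quantization theorem and scaling, for each $\theta\in(0,\kappa)$ there is a constant $c_\theta$ such that any quantizer of $B$ with mean error $x/2$ has entropy at least $(\kappa-\theta)VL_j/x^2-c_\theta$. The SFRL represents $\hat B$ as a mixture of quantizers indexed by $R$. Since $x^{-2}$ is convex and $L_j/w^2\to\infty$,
$$I[B;\hat B]+\log(I[B;\hat B]+1)+4\ge H[\hat B\mid R]\ge(\kappa-o(1))VL_j/w^2.$$
Thus $I[B;\hat B]\ge(\kappa-o(1))VL_j/w^2$, uniformly over good blocks. These blocks have total length $(1-o(1))n$. Substituting into (7) gives $r\ge(\kappa-o(1))nV/w^2$.

**Part (c).** For the upper bound, use (5) with $L=n$ and $w=\sqrt{n/\log n}$. For the lower bound, a budget $2^{o(\sqrt{n/\log n})}$ is at most $nM$ for some $M\to\infty$ with $\log M=o(\sqrt{n/\log n})$. Part (b) then shows that $r^*(nM)/\log n\to\infty$. ∎

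## F Proof of Corollary 4.2

For the upper bound, let $w\le\sqrt n$ be a large integer and use blocks of length $w^2$, the last possibly shorter. Within a block, restart the path and place a checkpoint every $w$ steps. The path never rises more than $cw$ above its value at the last checkpoint. By (1), it never falls more than $w$ below that value, except with probability $w2^{-w}$.

Outside this exceptional event, the increments of $\lfloor\iota_t/w\rfloor$ between checkpoints lie in $\{-1,\dots,c\}$. They form a label of $O(w)$ bits which determines a tube of width $(c+2)w$. Theorem 3.1 gives redundancy $O(w)$ and $2^{O(w)}$ queries per block, for every target. Choosing $w$ to be a small constant multiple of $\log T$ proves the upper bound.

For the lower bound, let $d=\lfloor3\log T\rfloor+1$. Let $q^\circ$ consist of $\lfloor n/d\rfloor$ blocks of $d$ bits, with any remaining bits uniform. Each block is either uniform or all zero, according to an independent fair coin. The paths of two different coin patterns are at distance at least $d$, so $\mathcal H(3\log T)=\lfloor n/d\rfloor$. Relabel this family and apply Corollary 3.4. ∎

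## G Proof of Theorem 4.3

Let $d=\lfloor n^\delta\rfloor$ and $k=\lfloor n/d\rfloor$. Independently draw a key for $h$, a uniform pattern $x\in\{0,1\}^k$ and uniform masks $y_1,\dots,y_k\in\{0,1\}^d$. The target has $k$ blocks of $d$ bits, with any remaining bits uniform. Given the preceding bits $u$, block $j$ is uniform if $x_j=0$ and equals $h(\bar u)\oplus y_j$ if $x_j=1$. Here $\bar u=u10\cdots0$ is padded to length $n$.

The masks make $Z$ uniform and independent of $x$. Also, $x$ is a function of $q$, and $\mathbb E[\iota_n]=dk/2$.

Take a scheme with redundancy $r$ and define $\mu$ and $\gamma$ as in Appendix D. Let
$$\hat x_j=\mathbf 1\big[\gamma_{jd}-\gamma_{(j-1)d}>3d/4\big].$$
We claim that for large $n$, with probability at least $49/50$, we have $x_j\le\hat x_j$ for all $j$.

For fixed $U$ and masks, consider the relation
$$\big\{(\bar u,y):\ |u|=(j-1)d\text{ for some }j\le k,\ \ \mu(y\oplus y_j\mid u)\ge2^{-3d/4}\big\},$$
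restricted to prefixes with $\mu(u)>0$. It does not depend on the key, and it relates each input to at most a fraction $2^{-d/4}$ of outputs. If $x_j>\hat x_j$ and $u=Z_{\le(j-1)d}$, then it contains $(\bar u,h(\bar u))$.

Suppose the claim fails for infinitely many $n$. Given a key, an adversary builds the circuit, runs the scheme for at most 100 times its expected running time, and outputs the padded prefix before a random block. It succeeds with probability at least $1/(100k)$. By averaging, we can fix $U$, $x$, the masks and all coins without reducing this probability. Only polynomially many bits of $U$ are read, so the adversary is a polynomial-size circuit. This contradicts correlation intractability and proves the claim.

Lemma D.1 gives
$$\mathbb E\sum_j\hat x_j\le\frac4{3d}\,\mathbb E[\gamma_n]\le\frac{2k}3+\frac{4r}{3d}.$$
By the claim, $H[x\mid\hat x]\le\mathbb E\sum_j\hat x_j+k/50+1$. Since $\hat x$ is a function of $(U,Z)$, a second use of Lemma D.1 yields
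$$r\ge I[x;U\mid Z]=I[x;U,Z]\ge k-H[x\mid\hat x]\ge\frac k3-\frac k{50}-\frac{4r}{3d}-1.$$
Hence $r\ge k/4$ for all large $n$. ∎
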